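\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the continuity of the It\^o-Lyons map\\ on Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted It\^o-Lyons map extends continuously from smooth signals to geometric Besov rough paths, as Pr\"omel and Trabs \cite{PT} have shown by paracontrolled calculus. An elementary proof of their theorem is given, based on measuring increments in sequence norms over intervals of equal length. It covers all their parameters, yields Lipschitz continuity on bounded sets, and needs neither the condition $F(0)=0$ nor the smallness condition on the weight.
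\end{abstract}

\noindent\textbf{Key words:} Besov space, Euler estimate, Geometric Besov rough path, It\^o-Lyons map, Resonant term, Rough differential equation.

\noindent\textbf{MSC 2020 Classification:} Primary: 60L20, 34A34; Secondary: 42B35, 60L40.

\section{Introduction}

The response $u\colon\R\to\R^m$ of a system to a signal $\theta\colon\R\to\R^n$ is commonly modelled by the controlled differential equation
\begin{equation}\label{eq:rde}
u'(t)=F(u(t))\,\theta'(t),\quad u(0)=u_0,\quad t\in\R,
\end{equation}
with $u_0\in\R^m$ and vector fields $F\colon\R^m\to\mathcal L(\R^n,\R^m)$. In norms of regularity $\alpha<1/2$ the solution is in general not a continuous function of $\theta$. Lyons \cite{Lyons} discovered that for $\alpha>1/3$ it is a continuous function of $\theta$ together with its iterated integral. In the approach of Gubinelli, Imkeller and Perkowski \cite{GIP}, the place of the iterated integral is taken by the resonant term $\pi(\theta,\theta')$.

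Pr\"omel and Trabs \cite[Thm.~5.10]{PT} carried this result over to the Besov scale. For $\alpha\in(1/3,1/2)$, $p\ge3$, $q\ge1$ and a suitable weight $\psi$, they extend the map $(u_0,\theta,\pi(\theta,\theta'))\mapsto\psi u\in B^\alpha_{p,q}$ continuously to the closure of the smooth data in $\R^m\times B^\alpha_{p,q}\times B^{2\alpha-1}_{p/2,q}$. Their proof combines a paralinearization theorem, a commutator estimate and a paracontrolled ansatz. It derives an a priori bound and then a Lipschitz estimate for small vector fields, and removes the smallness by rescaling and pasting.

Later work on Besov signals starts from the iterated integral. After results of Friz and Pr\"omel \cite{FP} and of Liu, Pr\"omel and Teichmann \cite{LPT}, the full Besov scale was treated by Friz and Seeger \cite{FS}. They use a Besov sewing lemma, embeddings of two-parameter Besov spaces and a fixed point argument for controlled paths; Gupta \cite{Gupta} gives a weighted version. Friz, Kern and Zorin-Kranich \cite{FKZ} found a second route, through Besov norms of the local variation, new metric groups and refined variation estimates for rough differential equations. These theories reach well beyond the theorem of \cite{PT}, but to deduce it from them one still has to convert the resonant term into an iterated integral.

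The purpose of this article is to prove the theorem directly, conversion included, see Theorem~\ref{thm:main}. The only harmonic analysis we quote is Bernstein's inequality and the description of Besov spaces by the modulus of continuity. No result from rough path theory or paracontrolled calculus is used. Since the claim is an extension by density, it suffices to compare two classical solutions, and three observations make this comparison short.

First, we measure increments in $\ell^p$ over non-overlapping intervals of a fixed length. The main obstacle in Besov spaces is that products lower the integrability from $p$ to $p/2$ and $p/3$, and that it has to be regained afterwards. For sequences this is just the inclusion $\ell^{p/3}\subseteq\ell^p\subseteq\ell^\infty$. Second, the remainder of the second order Euler step satisfies a \emph{linear} inequality under bisection of the interval, so that no preliminary bound on the solution is needed. Third, the expression $|a|+|\bar a|+|a-\bar a|/D$ is submultiplicative. Hence one Taylor expansion controls both remainders and their difference.

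Most of the ingredients have a history. The remainder is that of Davie \cite{Davie}, and estimating it for smooth signals before passing to the limit follows Friz and Victoir \cite{FV}. The bisection is the a priori half of the sewing lemma \cite{Gubinelli,FdLP}; see \cite{ABZ} for a recent use of this half alone. Sums of increments over uniform grids are known to describe Besov regularity \cite{Rosenbaum}. Dyadic grids are applied to rough paths in \cite{LPT}, in combination with variation estimates, and shifted grids appear in \cite{Cont}. Lemma~\ref{lem:sampling} is a form of the inequality of Plancherel and P\'olya \cite{PP}. Comparisons of paraproducts with increments, of which Proposition~\ref{prop:area} is a variant, go back to \cite{GIP}, and to Hoshino \cite{Hoshino} for Besov norms. The submultiplicative expression above is a Lipschitz algebra norm on a two-point space, and two paths and their difference are also treated as one object in \cite{FKZ}. What we add is the combination of these tools into a direct proof.

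Section~\ref{sec:prelim} fixes the notation and introduces the grid norms. In Section~\ref{sec:area} the iterated integral is bounded in terms of the resonant term. The Euler estimate and the main theorem are proved in Section~\ref{sec:ito}.

\section{Preliminaries on Besov spaces and grid norms}\label{sec:prelim}

Throughout we fix
\[
\alpha\in(1/3,1/2),\quad p\in[3,\infty],\quad q\in[1,\infty]\quad\text{and}\quad\beta:=\alpha-1/p>0.
\]
Vectors and tensors carry the Euclidean norm, and $C^k$ denotes the bounded functions with bounded continuous derivatives up to order $k$. The notation $A\lesssim B$ stands for $A\le CB$ with a constant $C$ depending only on the fixed parameters.

Let $(\chi,\rho)$ be a dyadic partition of unity on $\R$. Thus $\chi$ and $\rho$ are non-negative, even, smooth and compactly supported with $0\notin\supp\rho$, the functions $\rho_{-1}:=\chi$ and $\rho_j:=\rho(2^{-j}\cdot)$, $j\ge0$, sum to one, and $\rho_i,\rho_j$ have disjoint supports if $|i-j|>1$. With the Fourier transform $\F$ and the blocks $\Delta_jf:=\F^{-1}(\rho_j\F f)$, the norm of the Banach space $B^\gamma_{r,q}$ and the \emph{resonant term} are
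\[
\|f\|_{\gamma,r,q}:=\big\|\big(2^{j\gamma}\|\Delta_jf\|_{L^r}\big)_{j\ge-1}\big\|_{\ell^q}\quad\text{and}\quad\pi(f,g):=\sum_{|i-j|\le1}\Delta_if\otimes\Delta_jg,
\]
for $\gamma\in\R$ and $r\in[1,\infty]$. Note that $\|f\|_{\gamma,r,\infty}\le\|f\|_{\gamma,r,q}$.

We rely on two textbook facts. The first is Bernstein's inequality \cite[Lem.~2.1]{BCD}. Fix $c\ge1$ and let $\supp\F f\subseteq[-c2^j,c2^j]$. Then $\|f'\|_{L^r}\lesssim2^j\|f\|_{L^r}$, and if $\F f$ also vanishes on $[-2^j/c,2^j/c]$, then $2^j\|f\|_{L^r}\lesssim\|f'\|_{L^r}$. The second concerns the modulus of continuity $\omega_p(f,h):=\sup_{0<\tau\le h}\|f(\cdot+\tau)-f\|_{L^p}$. For any fixed $h_0>0$ and all $f\in L^p$ one has the two-sided estimate
\begin{equation}\label{eq:modulus}
\|f\|_{\alpha,p,q}\sim\|f\|_{L^p}+\big\|h^{-\alpha}\omega_p(f,h)\big\|_{L^q((0,h_0),\,\dd h/h)},
\end{equation}
see \cite[Thm.~2.5.12]{Triebel}. The range $h\ge h_0$ can be left out because $\omega_p(f,h)\le2\|f\|_{L^p}$.

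For an interval $I=[s,t]$ we write $I_-$ and $I_+$ for its left and right half, and $f[I]:=f(t)-f(s)$ for the increment of a function $f$.

\begin{defn}
An \emph{$h$-grid} is a finite family of compact intervals of length $h>0$ with disjoint interiors. For a function $I\mapsto A_I$ of intervals and $r\in[1,\infty]$, the \emph{grid norm} is
\[
\|A_I\|_{\ell^r(h)}:=\sup\big\{\|(A_I)_{I\in\mathcal P}\|_{\ell^r}:\mathcal P\text{ is an $h$-grid}\big\}.
\]
\end{defn}

Grid norms satisfy the triangle inequality and H\"older's inequality, and they decrease as $r$ increases. In particular, they dominate $|A_I|$ for every $I$ of length $h$. Moreover,
\begin{align}
\|A_{I_-}+A_{I_+}\|_{\ell^r(2h)}&\le2^{1-1/r}\|A_I\|_{\ell^r(h)},\label{eq:halves}\\
\|s\mapsto A_{[s,s+h]}\|_{L^r}&\le h^{1/r}\|A_I\|_{\ell^r(h)}.\label{eq:average}
\end{align}
Both are obvious for $r=\infty$. For $r<\infty$, the first holds because $|a+b|^r\le2^{r-1}(|a|^r+|b|^r)$ and the halves of a $2h$-grid form an $h$-grid. The second, for measurable $A$, follows from $\int_\R g(s)\,\dd s=\int_0^h\sum_{k\in\mathbb Z}g(s+kh)\,\dd s$.

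The following elementary lemma links grid norms to Littlewood-Paley blocks.

\begin{lem}\label{lem:sampling}
Fix $c\ge1$ and $r\in[1,\infty]$. Let $h\in(0,1]$, $j\ge-1$, and let $f$ be a Schwartz function with $\supp\F f\subseteq[-c2^j,c2^j]$. Set $\mu_j:=1\wedge2^jh$ and $N:=(h^{-1}\vee2^j)^{1/r}\|f\|_{L^r}$. Then
\[
\big\|\sup\nolimits_I|f|\big\|_{\ell^r(h)}\lesssim N\quad\text{and}\quad\|f[I]\|_{\ell^r(h)}\lesssim\mu_jN.
\]
If $j=-1$ or if $\F f$ vanishes on $[-2^j/c,2^j/c]$, then also $\|\int_If\|_{\ell^r(h)}\lesssim2^{-j}\mu_jN$.
\end{lem}

\begin{proof}
The first bound is trivial for $r=\infty$. For $r<\infty$ we sum
\[
\sup_I|f|^r\le\frac1h\int_I|f|^r+r\int_I|f|^{r-1}|f'|
\]
over a grid and use $\int_\R|f|^{r-1}|f'|\le\|f\|_{L^r}^{r-1}\|f'\|_{L^r}\lesssim2^j\|f\|_{L^r}^r$. The second bound follows from the first, applied to $f$ and $f'$, since $|f[I]|\le(2\sup_I|f|)\wedge(h\sup_I|f'|)$. For $j=-1$ the third bound follows from $|\int_If|\le h\sup_I|f|$. In the other case $f$ has a Schwartz antiderivative $g$ with the same Fourier support and $\|g\|_{L^r}\lesssim2^{-j}\|f\|_{L^r}$, and we apply the second bound to $g$.
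\end{proof}

\section{Resonant term and iterated integral}\label{sec:area}

The iterated integral of $f$ against $g$ is not controlled by the $B^\alpha_{p,\infty}$-norms of $f$ and $g$. We show in this section that the resonant term is the only obstruction. For $I=[s,t]$ define the bilinear expression $Q_I$ by
\begin{equation}\label{eq:Q}
\int_I\big(f-f(s)\big)\otimes g'=\int_I\pi(f,g')+Q_I(f,g).
\end{equation}

\begin{prop}\label{prop:area}
For all Schwartz functions $f,g,\eta$ and all $h\in(0,1]$ we have
\begin{enumerate}
\item[(i)] $\|f[I]\|_{\ell^p(h)}\lesssim h^\beta\|f\|_{\alpha,p,\infty}$,
\item[(ii)] $\|\int_I\eta\|_{\ell^{p/2}(h)}\lesssim h^{2\beta}\|\eta\|_{2\alpha-1,p/2,\infty}$,
\item[(iii)] $\|Q_I(f,g)\|_{\ell^{p/2}(h)}\lesssim h^{2\beta}\|f\|_{\alpha,p,\infty}\|g\|_{\alpha,p,\infty}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $f,g,\eta$ are scalar and that the three Besov norms equal one. The Littlewood-Paley series of a Schwartz function converges absolutely in $C^1$, which justifies the rearrangements below. Put $b_j:=2^{-j\alpha}(h^{-1}\vee2^j)^{1/p}$. For $k\in\{1,2\}$ we have $0<k\beta\le k\alpha<1$, and therefore
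\begin{equation}\label{eq:sum}
\sum_{j\ge-1}\mu_jb_j^k=h^{k\beta}\Big(\sum_{2^jh\le1}(2^jh)^{1-k\alpha}+\sum_{2^jh>1}(2^jh)^{-k\beta}\Big)\lesssim h^{k\beta}.
\end{equation}
By Lemma~\ref{lem:sampling}, the block $\Delta_jf$ contributes at most a constant times $\mu_jb_j$ to (i), and $\Delta_j\eta$ contributes at most a constant times $\mu_jb_j^2$ to (ii). So both claims follow from \eqref{eq:sum}.

For (iii) write $f_i:=\Delta_if$ and $g_j:=\Delta_jg$. Integration by parts gives two expressions for each pair of blocks:
\[
\int_I\big(f_i-f_i(s)\big)g_j'=\int_If_ig_j'-f_i(s)\,g_j[I]=f_i[I]\,g_j(t)-\int_If_i'g_j.
\]
We use the first if $i\ge j-1$ and the second if $i\le j-2$. The integrals with $|i-j|\le1$ add up to $\int_I\pi(f,g')$, so that
\begin{equation}\label{eq:Qsplit}
Q_I(f,g)=\sum_{j\ge1}\int_I\zeta_j+\sum_{i\le j-2}f_i[I]\,g_j(t)-\sum_{i\ge j-1}f_i(s)\,g_j[I],\qquad\zeta_j:=\sum_{i\le j-2}(f_jg_i'-f_i'g_j).
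\end{equation}
Since $\sum_{i\le j-2}\rho_i=\chi(2^{1-j}\cdot)$, the support of $\F\zeta_j$ lies in $2^{j-1}(\supp\chi+\supp\rho_1)$. The set in parentheses is compact and avoids $0$, as the two supports are symmetric and disjoint. The inequalities of H\"older and Bernstein give
\[
\|\zeta_j\|_{L^{p/2}}\lesssim2^{-j\alpha}\sum_{i\le j-2}2^{i(1-\alpha)}\lesssim2^{j(1-2\alpha)},
\]
and hence $\|\int_I\zeta_j\|_{\ell^{p/2}(h)}\lesssim\mu_jb_j^2$ by Lemma~\ref{lem:sampling}. By the same lemma and H\"older's inequality, each double sum in \eqref{eq:Qsplit} has $\ell^{p/2}(h)$-norm at most a constant times
\[
\sum_i\mu_ib_i\sum_{j\ge i-1}b_j\lesssim\sum_i\mu_ib_i^2,
\]
where we used $2^{-\alpha}b_j\le b_{j+1}\le2^{-\beta}b_j$. Now (iii) follows from \eqref{eq:sum}.
\end{proof}

\section{The weighted It\^o-Lyons map}\label{sec:ito}

We return to equation \eqref{eq:rde}, with $F\in C^3$ and a time horizon $\T>0$. The space of signals is the one of \cite[Def.~5.1]{PT}.

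\begin{defn}
Let $C^\infty_\T$ consist of the smooth $\theta\colon\R\to\R^n$ which vanish at $0$ and outside $[-2\T,2\T]$. The space $\mathcal B^{0,\alpha}_{p,q}$ of \emph{geometric Besov rough paths} is the closure of $\{(\theta,\pi(\theta,\theta')):\theta\in C^\infty_\T\}$ in $B^\alpha_{p,q}\times B^{2\alpha-1}_{p/2,q}$.
\end{defn}

For $\theta\in C^\infty_\T$ equation \eqref{eq:rde} has a unique classical solution $u$, which is constant on $(-\infty,-2\T]$ and on $[2\T,\infty)$. Given a scalar weight $\psi\in B^\alpha_{p,q}\cap L^\infty$, the \emph{weighted It\^o-Lyons map} is defined on smooth data by
\[
\hat S\big(u_0,\theta,\pi(\theta,\theta')\big):=\psi u.
\]
Every weight admitted in \cite[Assumption~5.2]{PT} is of this kind. In order to extend $\hat S$, we compare two classical solutions.

\begin{assumption}\label{ass:data}
Let $u$ and $\bar u$ solve \eqref{eq:rde} with data $(u_0,\theta)$ and $(\bar u_0,\bar\theta)$ in $\R^m\times C^\infty_\T$. Put $\eta:=\pi(\theta,\theta')$ and $\bar\eta:=\pi(\bar\theta,\bar\theta')$. Suppose that $(\theta,\eta)$ and $(\bar\theta,\bar\eta)$ have norm at most $K$ in $B^\alpha_{p,q}\times B^{2\alpha-1}_{p/2,q}$, and that
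\[
\delta:=|u_0-\bar u_0|+\|\theta-\bar\theta\|_{\alpha,p,q}+\|\eta-\bar\eta\|_{2\alpha-1,p/2,q}>0.
\]
\end{assumption}

From now on constants may also depend on $K$, $F$, $\T$ and $\psi$, but not otherwise on the data. If $a$ is a quantity built from $(u,\theta)$, then $\bar a$ denotes the same quantity built from $(\bar u,\bar\theta)$, and for $D>0$ we set
\[
\br{a}_D:=|a|+|\bar a|+\frac{|a-\bar a|}{D}.
\]
This is a norm of the pair $(a,\bar a)$, and it decreases as $D$ increases. For products of tensors and for a fixed bounded Lipschitz function $H$ we have
\begin{equation}\label{eq:rules}
\br{ab}_D\le\br{a}_D\br{b}_D\quad\text{and}\quad\br{H(y)}_D\lesssim1+\frac{|y-\bar y|}{D},
\end{equation}
the former because $ab-\bar a\bar b=(a-\bar a)b+\bar a(b-\bar b)$.

For $I=[s,t]$ we introduce the iterated integral and the local size of the two signals,
\[
\Theta_I:=\int_I\big(\theta-\theta(s)\big)\otimes\theta'\quad\text{and}\quad w_I:=\br{\theta[I]}_\delta+\br{\Theta_I}_\delta^{1/2}.
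\]
By \eqref{eq:Q} we have $\Theta_I=\int_I\eta+Q_I(\theta,\theta)$ and $\Theta_I-\bar\Theta_I=\int_I(\eta-\bar\eta)+Q_I(\theta-\bar\theta,\theta)+Q_I(\bar\theta,\theta-\bar\theta)$. Thus Proposition~\ref{prop:area} yields
\begin{equation}\label{eq:w}
\|w_I\|_{\ell^p(h)}\lesssim h^\beta,\quad h\in(0,1].
\end{equation}
Define $G\in C^2$ by $G(y)(a\otimes b):=\big(F'(y)(F(y)a)\big)b$ for $a,b\in\R^n$. The remainder of the second order Euler step is
\[
R_I:=u[I]-F(u(s))\,\theta[I]-G(u(s))\,\Theta_I.
\]
We measure it relative to the distance of the two solutions on $I$, by setting
\[
D_I:=\delta+\sup_I|u-\bar u|\quad\text{and}\quad e_I:=\br{R_I}_{D_I}.
\]

\begin{prop}\label{prop:euler}
There is a constant $h_0\in(0,1]$ such that, under Assumption~\ref{ass:data},
\[
\|e_I\|_{\ell^{p/3}(h)}\lesssim h^{3\beta}\quad\text{for all }h\in(0,h_0].
\]
\end{prop}

\begin{proof}
\emph{Step 1:} We compare an interval $I=[s,s+2h]$, $h\le1$, with its halves. Abbreviate $\br{\cdot}:=\br{\cdot}_{D_I}$, $\theta_\pm:=\theta[I_\pm]$, $\Theta_\pm:=\Theta_{I_\pm}$, $R_\pm:=R_{I_\pm}$ and $W:=w_{I_-}\vee w_{I_+}$. From $D_I\ge D_{I_\pm}\ge\delta$ and \eqref{eq:w} we get
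\[
\br{\theta_\pm}\le W,\quad\br{\Theta_\pm}\le W^2,\quad\br{R_\pm}\le e_{I_\pm}\quad\text{and}\quad W\lesssim h^\beta\le1.
\]
Consider the three points
\[
y_0:=u(s),\quad y_1:=y_0+F(y_0)\theta_-,\quad y_2:=u(s+h)=y_1+G(y_0)\Theta_-+R_-.
\]
Since $|y_0-\bar y_0|\le D_I$, the rules \eqref{eq:rules} give
\begin{equation}\label{eq:y}
\br{y_1-y_0}\lesssim W\quad\text{and}\quad\br{y_2-y_1}\lesssim W^2+e_{I_-}.
\end{equation}
Splitting the integral defining $\Theta_I$ at $s+h$ gives Chen's relation $\Theta_I=\Theta_-+\Theta_++\theta_-\otimes\theta_+$. Together with Taylor's formula, it yields
\begin{align*}
R_I-R_--R_+&=\big(F(y_2)-F(y_0)-F'(y_0)(y_1-y_0)\big)\theta_++\big(G(y_2)-G(y_0)\big)\Theta_+\\
&=\big(A_1(y_2-y_1)+A_2(y_1-y_0)^{\otimes2}\big)\theta_++\big(A_3(y_2-y_0)\big)\Theta_+
\end{align*}
with the tensors
\begin{gather*}
A_1:=\int_0^1F'\big(y_1+\tau(y_2-y_1)\big)\,\dd\tau,\qquad A_2:=\int_0^1(1-\tau)F''\big(y_0+\tau(y_1-y_0)\big)\,\dd\tau,\\
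A_3:=\int_0^1G'\big(y_0+\tau(y_2-y_0)\big)\,\dd\tau.
\end{gather*}
We have $|y_k-\bar y_k|\lesssim D_I$, for $k=0,2$ by the definition of $D_I$ and then for $k=1$ by \eqref{eq:y}. As $F'$, $F''$ and $G'$ are bounded and Lipschitz, \eqref{eq:rules} shows that $\br{A_1}+\br{A_2}+\br{A_3}\lesssim1$. Consequently,
\[
\br{R_I-R_--R_+}\lesssim(W^2+e_{I_-})W+(W+W^2+e_{I_-})W^2\lesssim We_{I_-}+W^3.
\]
The triangle inequality now gives, for a constant $C$,
\begin{equation}\label{eq:recursion}
e_I\le(1+Ch^\beta)(e_{I_-}+e_{I_+})+C(w_{I_-}^3+w_{I_+}^3).
\end{equation}

\emph{Step 2:} Let $E(h):=h^{-3\beta}\|e_I\|_{\ell^{p/3}(h)}$. We take the $\ell^{p/3}(2h)$-norm in \eqref{eq:recursion} and apply \eqref{eq:halves} and \eqref{eq:w}. Since $1-3/p-3\beta=1-3\alpha$, the result is
\[
E(2h)\le2^{1-3\alpha}(1+Ch^\beta)E(h)+C'
\]
for another constant $C'$. Because $\alpha>1/3$, we can fix $h_0\in(0,1]$ with $\kappa:=2^{1-3\alpha}(1+Ch_0^\beta)<1$. Then $M:=\sup_{h\le h_0}E(h)$ satisfies $M\le\kappa M+C'$, and the claim $M\le C'/(1-\kappa)$ follows once we know that $M$ is finite.

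Finiteness is due to the smoothness of the signals. Using \eqref{eq:rde} twice, we find for $I=[s,t]$
\[
R_I=\int_s^t\int_s^\tau\big(G(u(\sigma))-G(u(s))\big)\big(\theta'(\sigma)\otimes\theta'(\tau)\big)\,\dd\sigma\,\dd\tau,
\]
and likewise for $\bar R_I$. Hence $e_I\le L|I|^3$ with some finite $L$ depending on $\theta$, $\bar\theta$ and $\delta$. Moreover, $e_I=0$ unless $I$ meets $[-2\T,2\T]$, which at most $4\T/h+2$ intervals of an $h$-grid do. Thus $E(h)\le L(4\T+2)^{3/p}h^{3-3\alpha}$ for $h\le1$, and $M<\infty$.
\end{proof}

We are now in a position to prove the main result. It contains \cite[Thm.~5.10]{PT}, where it is assumed in addition that $F(0)=0$ and that $\psi$ belongs to a class of weights with small logarithmic derivative. As there, the solution driven by a rough signal is understood as the limit of classical solutions.

\begin{thm}\label{thm:main}
Let $\T>0$, $\alpha\in(1/3,1/2)$, $p\in[3,\infty]$, $q\in[1,\infty]$, $F\in C^3$ and $\psi\in B^\alpha_{p,q}\cap L^\infty$. Then the weighted It\^o-Lyons map has a unique continuous extension
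\[
\hat S\colon\R^m\times\mathcal B^{0,\alpha}_{p,q}\to B^\alpha_{p,q},
\]
and this extension is Lipschitz continuous on bounded sets. Every $(u_0,\theta,\eta)\in\R^m\times\mathcal B^{0,\alpha}_{p,q}$ determines a unique solution of \eqref{eq:rde}, that is, a bounded continuous function $u$ with the following property: whenever smooth data $(u_0^k,\theta^k,\pi(\theta^k,(\theta^k)'))$ converge to $(u_0,\theta,\eta)$, the classical solutions $u^k$ converge to $u$ uniformly and $\psi u^k\to\psi u$ in $B^\alpha_{p,q}$.
\end{thm}

\begin{proof}
We first work under Assumption~\ref{ass:data} and show that $v:=u-\bar u$ satisfies
\begin{equation}\label{eq:lipschitz}
\|v\|_{L^\infty}+\|\psi v\|_{\alpha,p,q}\lesssim\delta.
\end{equation}
For $|I|=h\le h_0$, the definition of $R_I$ and \eqref{eq:rules} give
\begin{equation}\label{eq:v}
|v[I]|\le D_I\br{u[I]}_{D_I}\lesssim D_I\big(\br{\theta[I]}_\delta+w_I^2+e_I\big),\quad\text{where}\quad\|w_I^2+e_I\|_{\ell^p(h)}\lesssim h^{2\beta}.
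\end{equation}
The last bound follows from \eqref{eq:w} and Proposition~\ref{prop:euler}, as the $\ell^p$-norm is dominated by the $\ell^{p/2}$-norm and by the $\ell^{p/3}$-norm.

\emph{Step 1:} We bound the supremum norm. By \eqref{eq:v} and \eqref{eq:w} we have $|v[I]|\lesssim|I|^\beta D_I$. So there is a constant $h_1\in(0,h_0]$ such that $|v[I]|\le D_I/2$ whenever $|I|\le h_1$. If $J$ is an interval of length $h_1$ and $s\in J$, it follows that $D_J\le\delta+|v(s)|+D_J/2$, that is,
\[
\delta+\sup_J|v|\le2\big(\delta+|v(s)|\big).
\]
Starting from $|v(0)|\le\delta$, we apply this $\lceil2\T/h_1\rceil$ times in each direction. Since $v$ is constant on either side of $[-2\T,2\T]$, we obtain $\|v\|_{L^\infty}\lesssim\delta$.

\emph{Step 2:} We bound the Besov norm. By Step~1, $D_I\lesssim\delta$ for all $I$. Take $I=[s,s+h]$ in \eqref{eq:v} and then the $L^p$-norm in $s$. Using \eqref{eq:average} for $w_I^2+e_I$, and $2\beta+1/p=\alpha+\beta$, we get
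\[
\omega_p(v,h)\lesssim\omega_p(\theta-\bar\theta,h)+\delta\big(\omega_p(\theta,h)+\omega_p(\bar\theta,h)+h^{\alpha+\beta}\big),\quad h\le h_0.
\]
Furthermore,
\[
\|\psi v\|_{L^p}\le\|\psi\|_{L^p}\|v\|_{L^\infty}\quad\text{and}\quad\omega_p(\psi v,h)\le\|\psi\|_{L^\infty}\omega_p(v,h)+\|v\|_{L^\infty}\omega_p(\psi,h).
\]
Since $h^\beta\in L^q((0,h_0),\dd h/h)$, the characterization \eqref{eq:modulus} completes the proof of \eqref{eq:lipschitz}.

\emph{Step 3:} We pass to the closure. Estimate \eqref{eq:lipschitz} holds trivially if $\delta=0$. Choosing $\bar u_0=0$ and $\bar\theta=0$, so that $\bar u=0$, we see that $\hat S$ maps smooth data into $B^\alpha_{p,q}$. Now let smooth data converge to $(u_0,\theta,\eta)$. They form a bounded sequence, so by \eqref{eq:lipschitz} the solutions $u^k$ converge uniformly to a bounded continuous function $u$, and $\psi u^k$ converges in $B^\alpha_{p,q}$, necessarily to $\psi u$. Applying \eqref{eq:lipschitz} to two approximating sequences shows that $u$ does not depend on the sequence, and that $\hat S(u_0,\theta,\eta):=\psi u$ is Lipschitz continuous on bounded sets. The extension is unique because smooth data are dense.
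\end{proof}

We close with a comment on the range of parameters.

\begin{rem}
The condition $p\ge3$ was kept to match \cite{PT}, but Theorem~\ref{thm:main} also holds for $1/\alpha<p<3$, in agreement with the range of $p$ in \cite{FS}. In this case Section~\ref{sec:area} is unchanged, since $p>2$ and $\beta>0$. In Proposition~\ref{prop:euler} one replaces $\ell^{p/3}$ by $\ell^1$. Then $\|w_I^3\|_{\ell^1(h)}\le\|w_I\|_{\ell^p(h)}^3$, the factor $2^{1-3\alpha}$ becomes $2^{-3\beta}<1$, and $M$ is finite because $E(h)\le L(4\T+2)h^{2-3\beta}$. The rest of the proof is the same.
\end{rem}

\end{document}
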